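\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Hred}{\underline{H}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of the Plancherel formula for $L^2$-Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petersen and Valette proved that the $L^2$-Betti numbers of a postliminal unimodular group are obtained by integrating, against Plancherel measure, the dimensions of the reduced cohomology of its irreducible representations. We give a short proof of their theorem in full generality. Both sides are shown to be the same increasing limit of traces of projections, and no measurable choice of cocycles is needed.
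\end{abstract}

\maketitle

\section*{Introduction}

The $L^2$-Betti numbers of a discrete group measure the size of its cohomology with coefficients in the regular representation \cite{At76,CG86,Lu02}. Petersen \cite{Pe11} defined them for any second countable, unimodular, locally compact group $G$ by
\[
\beta^n_{(2)}(G)=\dim_{LG}H^n(G,L^2G),
\]
where $H^n$ is continuous cohomology and $LG$ is the group von Neumann algebra. Kyed, Petersen and Vaes \cite{KPV15} showed that these numbers determine those of every lattice in $G$. They also showed that one may replace $H^n$ by its largest Hausdorff quotient, the reduced cohomology $\Hred^n$.

This note concerns {\bf postliminal} groups, also called groups of type I. For these, $L^2G$ is a direct integral over the unitary dual $\hat G$ with respect to the Plancherel measure. Writing $\cH_\omega$ for the space of $\omega\in\hat G$, we give a new proof of the main theorem of \cite{PV14}.

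\begin{theorem}[Petersen--Valette]\label{thm:main}
Suppose that the locally compact group $G$ is second countable, unimodular and postliminal. Choose a Haar measure, and let $\mu$ be the Plancherel measure that it determines. For every $n\geq 0$, the function $\omega\mapsto\dim_\C\Hred^n(G,\cH_\omega)$ is $\mu$-measurable and
\[
\beta^n_{(2)}(G)=\int_{\hat G}\dim_\C\Hred^n(G,\cH_\omega)\dd\mu(\omega).
\]
\end{theorem}

The only earlier proof that we know is the one in \cite{PV14}, where a reformulation due to Vaes is also recorded. It constructs measurable fields of cocycles whose classes are independent and span densely, using duality with continuous homology. It then partitions $\hat G$ according to the value of the integrand, and exhausts each part by sets over which the fields are square integrable. Finally it proves two inequalities, one by embedding the modules generated by these fields in the cohomology and the other by a density argument.

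These steps are not needed here. We restrict cocycles and coboundaries to a compact subset of $G^n$, and show that the two resulting Hilbert spaces disintegrate over $\hat G$. Theorem \ref{thm:main} follows by monotone convergence as the compact set grows. Only the cocycles present a difficulty, since a solution of the cocycle equation on a compact set need not extend to $G^n$. We resolve it in Lemma \ref{lem:cocycles}: we take the smallest measurable field of subspaces that contains the restricted cocycles, and observe that minimality forces its vectors to extend approximately.

Several ingredients come from earlier work. Computing the dimension of reduced cohomology on compact sets (Lemma \ref{lem:limit}) goes back to \cite{Pe11,KPV15}. It is used in \cite[Section 2.3]{KPV15} to compare two coefficient modules, and in the last step of the proof in \cite{PV14}. Lemma \ref{lem:dec} is standard reduction theory. The proof of Lemma \ref{lem:cocycles} combines two classical devices, the measurable hull and Mittag-Leffler approximation. For other results on cohomology and direct integrals, see \cite{Mo76,Bl79,Gu80}.

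All three lemmas are proved below. Beyond textbook facts on von Neumann algebras and direct integrals, we quote two results, both of which are also quoted in \cite{PV14}: the Plancherel theorem \eqref{eq:plancherel}, and the equality \eqref{eq:reduced} of reduced and unreduced $L^2$-Betti numbers. The second is unnecessary if $\beta^n_{(2)}(G)$ is defined by reduced cohomology, as in \cite{SS17}.

\subsection*{Notation and conventions}
Throughout, $G$ and $\mu$ are as in Theorem \ref{thm:main}, and $\mu$ is completed. Hilbert spaces are separable and their tensor products are Hilbert tensor products. The orthogonal projection onto a closed subspace $E$ is written $P_E$. All dimensions take values in $[0,\infty]$.

\section*{Preliminaries}

Let $(M,\tau)$ be a von Neumann algebra with a faithful normal semifinite trace. We need two cases: $M=\C$, and $M=LG=\lambda(G)''$, where $\lambda$ is the left regular representation. The trace $\psi$ on $LG$ is normalized by $\psi(\lambda(f)^*\lambda(f))=\|f\|_2^2$ for $f\in C_c(G)$, so that $L^2(LG)=L^2G$. We also write $\tau$ for the trace $\Tr\otimes\tau$ on matrices over $M$. The dimension of an algebraic right $M$-module $V$ is
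\[
\dim_MV=\sup\{\tau(p) : k\geq1,\ p\in M_k(M)\text{ a projection such that }pM^k\text{ embeds in }V\};
\]
see \cite[Appendix B]{Pe11}. For $M=\C$ this is the ordinary dimension. By a {\bf Hilbert module} we mean a closed submodule $\cK$ of $\cL\otimes L^2M$, for some Hilbert space $\cL$. Its dimension is the von Neumann dimension $\tau(P_\cK)$.

Any $M$-linear map $\theta\colon M^k\to\cK$ is left multiplication by a square-summable matrix over $L^2M$, whose columns are the images of the $k$ basis vectors. Let $s(\theta)\in M_k(M)$ be the right support of this matrix. Its left support is the projection onto $\overline{\im\theta}$, and the two supports have equal trace by polar decomposition. Thus
\begin{equation}\label{eq:rank}
\ker\theta=(1-s(\theta))M^k,\qquad \dim_M\overline{\im\theta}=\tau(s(\theta)).
\end{equation}

\begin{lemma}\label{lem:limit}
Let $V$ be a right $M$-module, and let $\varphi_m\colon V\to\cK_m$, $m\geq1$, be $M$-linear maps with dense image into Hilbert modules. If the kernels of the $\varphi_m$ decrease and have zero intersection, then $\dim_M\cK_m$ increases to $\dim_MV$.
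\end{lemma}

\begin{proof}
Let $\theta$ run through the $M$-linear maps $M^k\to V$, $k\geq1$. The subspaces $\overline{\im\varphi_m\theta}$ form a directed family with dense union in $\cK_m$. By \eqref{eq:rank} and normality of the trace,
\[
\dim_M\cK_m=\sup_\theta\tau(s(\varphi_m\theta)).
\]
The projections $s(\varphi_m\theta)$ increase with $m$, because the kernels decrease, and $\theta$ is injective on $s(\varphi_m\theta)M^k$. Hence $\dim_M\cK_m$ increases with $m$ and is at most $\dim_MV$.

Conversely, an embedding of $pM^k$ in $V$ extends to a map $\theta$ with kernel $(1-p)M^k$. As $\bigcap_m\ker\varphi_m\theta=\ker\theta$, the projections $s(\varphi_m\theta)$ increase to $p$. So $\tau(p)\leq\lim_m\dim_M\cK_m$.
\end{proof}

Let $\pi$ be a continuous unitary representation of $G$ on $\cH_\pi$. As in \cite{PV14}, cohomology is computed from the Fr\'echet spaces $L^2_{loc}(G^j,\cH_\pi)$, $j\geq0$, with coboundary
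\begin{equation}\label{eq:cobound}
\begin{split}
(\partial f)(g_0,\dots,g_j)={}&\pi(g_0)f(g_1,\dots,g_j)+\sum_{i=1}^j(-1)^if(g_0,\dots,g_{i-1}g_i,\dots,g_j)\\
&+(-1)^{j+1}f(g_0,\dots,g_{j-1}).
\end{split}
\end{equation}
Thus $\Hred^n(G,\cH_\pi)$ is the space of $n$-cocycles modulo the closure of the $n$-coboundaries. For $\pi=\lambda$ these spaces are right $LG$-modules, and by \cite[Theorem A]{KPV15}, which holds whether or not $G$ is postliminal,
\begin{equation}\label{eq:reduced}
\beta^n_{(2)}(G)=\dim_{LG}\Hred^n(G,L^2G).
\end{equation}

The Plancherel theorem \cite[Theorem 18.8.1]{Dix69} provides a measurable field of representatives $(\omega,\cH_\omega)$ and an identification $L^2G=\int^\oplus_{\hat G}\cH_\omega\otimes\overline{\cH_\omega}\dd\mu(\omega)$ under which
\begin{equation}\label{eq:plancherel}
\begin{gathered}
\lambda=\int_{\hat G}^\oplus\omega\otimes1\dd\mu(\omega),\qquad
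LG=\int_{\hat G}^\oplus\cB(\cH_\omega)\otimes1\dd\mu(\omega),\\
\psi\Bigl(\int_{\hat G}^\oplus x_\omega\otimes1\dd\mu(\omega)\Bigr)=\int_{\hat G}\Tr(x_\omega)\dd\mu(\omega)\quad\text{for }x_\omega\geq0.
\end{gathered}
\end{equation}

From now on $\pi$ ranges over the disjoint union $\{\lambda\}\sqcup\hat G$. We say that a statement holds for {\bf almost every} $\pi$ if it holds for $\pi=\lambda$ and for $\mu$-almost every $\pi\in\hat G$. Given Hilbert spaces $\cL$ and $\cL'$, call a family of bounded operators $T(\pi)\colon\cL\otimes\cH_\pi\to\cL'\otimes\cH_\pi$ {\bf decomposable} if the field $\omega\mapsto T(\omega)$ is measurable and essentially bounded, and
\[
T(\lambda)=\int_{\hat G}^\oplus T(\omega)\otimes1\dd\mu(\omega).
\]
A family of closed subspaces $E(\pi)\subseteq\cL\otimes\cH_\pi$ is decomposable if the family $P_E$ is. Operations on families, and inclusions between them, are understood at each $\pi$ separately.

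\begin{lemma}\label{lem:dec}
Let $E,F,E_1,E_2,\dots$ be decomposable families of subspaces of $\cL\otimes\cH_\pi$, and let $T$ be a decomposable family of operators defined on $\cL\otimes\cH_\pi$.
\begin{enumerate}[\upshape(i)]
\item The families $E^\perp$, $\ker T$, $\overline{TE}$ and $\bigcap_iE_i$ are decomposable.
\item If $E(\lambda)\subseteq F(\lambda)$, then $E(\pi)\subseteq F(\pi)$ for almost every $\pi$.
\item The space $E(\lambda)$ is a Hilbert $LG$-module, $\omega\mapsto\dim_\C E(\omega)$ is measurable, and
\[
\dim_{LG}E(\lambda)=\int_{\hat G}\dim_\C E(\omega)\dd\mu(\omega).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Decomposability is preserved by linear combinations, products and adjoints. By dominated convergence, it is also preserved by almost everywhere strong limits of uniformly bounded sequences. We may scale $T$ so that $\|T(\pi)\|\leq1$ for almost every $\pi$. Then (i) follows from
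\begin{gather*}
P_{E^\perp}=1-P_E,\qquad P_{\ker T}=\lim_{i\to\infty}(1-T^*T)^i,\\
\overline{TE}=(\ker P_ET^*)^\perp,\qquad \bigcap_iE_i=\ker\sum_i2^{-i}(1-P_{E_i}).
\end{gather*}
For (ii), the decomposable family $(1-P_F)P_E$ vanishes at $\lambda$, hence almost everywhere. For (iii), write $P_{E(\lambda)}$ as a matrix with respect to an orthonormal basis of $\cL$. Its entries lie in $LG$ by \eqref{eq:plancherel}. Now sum the trace formula in \eqref{eq:plancherel} over the diagonal entries.
\end{proof}

\section*{Proof of Theorem \ref{thm:main}}

Choose compact sets $S_1\subseteq S_2\subseteq\cdots$ whose interiors cover $G$, and put
\begin{align*}
K^j_m&=\{(g_1,\dots,g_j)\in G^j : g_ag_{a+1}\cdots g_b\in S_m\text{ whenever }1\leq a\leq b\leq j\},\\
C^j_m(\pi)&=L^2(K^j_m,\cH_\pi)=L^2(K^j_m)\otimes\cH_\pi .
\end{align*}
Here $K^0_m$ is a point, and we set $C^{-1}_m=0$. The sets $K^j_m$ are compact, increase with $m$, and eventually contain any given compact subset of $G^j$. Write $r_m$ for restriction to $K^j_m$ from any larger set. The seminorms $\|r_m(\cdot)\|$ increase with $m$ and define the topology of $L^2_{loc}(G^j,\cH_\pi)$.

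If $(g_0,\dots,g_j)\in K^{j+1}_m$, then every argument of $f$ in \eqref{eq:cobound} lies in $K^j_m$. So \eqref{eq:cobound} defines operators $\partial_m\colon C^j_m\to C^{j+1}_m$ that commute with the restrictions. By invariance of Haar measure, each of the $j+2$ terms of $\partial_m$ has norm at most $\vol(S_m)^{1/2}$.

The families $\partial_m$ and $r_m\colon C^j_{m+1}\to C^j_m$ are decomposable. Indeed, $r_m$ and all terms of $\partial_m$ except the first have the form $a\otimes1$, with $a$ independent of $\pi$. The matrix entry of the first term between $u\in L^2(K^j_m)$ and $v\in L^2(K^{j+1}_m)$ is $\pi(h)$, where $h(g_0)=\int u(g)\overline{v(g_0,g)}\dd g$ and $u,v$ are extended by zero. Since $h\in L^2(S_m)\subseteq L^1G$ does not depend on $\pi$, this entry is decomposable by \eqref{eq:plancherel}.

Fix $n\geq0$. Let $B(\pi)\subseteq Z(\pi)\subseteq L^2_{loc}(G^n,\cH_\pi)$ be the spaces of coboundaries and cocycles, and define closed subspaces of $C^n_m$ by
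\[
B_m=\overline{r_mB},\qquad Z_m=\overline{r_mZ},\qquad \cK_m=Z_m\cap B_m^\perp .
\]
Cochains can be extended by zero, so $B_m=\overline{\partial_mC^{n-1}_m}$, which is decomposable by Lemma \ref{lem:dec}(i). The same conclusion for cocycles is the main step.

\begin{lemma}\label{lem:cocycles}
The family $Z_m$ is decomposable for every $m\geq1$.
\end{lemma}

\begin{proof}
Let $\cF_m$ be the set of decomposable families $F$ with $Z_m\subseteq F\subseteq C^n_m$. It contains $\ker\partial_m$ and is closed under countable intersections. In the separable space $C^n_m(\lambda)$, any intersection of closed sets equals the intersection of countably many of them. Hence there is $E_m\in\cF_m$ such that $E_m(\lambda)\subseteq F(\lambda)$ for all $F\in\cF_m$.

The decomposable family $\overline{r_mE_{m+1}}$ contains $r_mr_{m+1}Z=r_mZ$, so it too belongs to $\cF_m$. By Lemma \ref{lem:dec}(ii), almost every $\pi$ therefore satisfies
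\begin{equation}\label{eq:extend}
E_m(\pi)\subseteq\ker\partial_m\quad\text{and}\quad E_m(\pi)\subseteq\overline{r_mE_{m+1}(\pi)}\qquad\text{for all }m\geq1.
\end{equation}

Fix such a $\pi$, and let $x_m\in E_m(\pi)$ and $\varepsilon>0$. By the second inclusion in \eqref{eq:extend}, we can choose successively $x_{l+1}\in E_{l+1}(\pi)$, for $l\geq m$, with
\[
\|r_lx_{l+1}-x_l\|\leq2^{-l}\varepsilon .
\]
Restriction does not increase norms, so for each $k\geq m$ the sequence $(r_kx_l)_{l\geq k}$ is Cauchy. By the first inclusion in \eqref{eq:extend}, its limit $z_k$ lies in $\ker\partial_k$. Since $r_kz_{k+1}=z_k$, the $z_k$ are the restrictions of a single cocycle $z\in Z(\pi)$, and $\|r_mz-x_m\|\leq\varepsilon$. As $\varepsilon$ was arbitrary, $x_m\in Z_m(\pi)$.

Thus $Z_m$ agrees with the decomposable family $E_m$ at $\lambda$ and at $\mu$-almost every $\omega$.
\end{proof}

For any $\pi$, consider the maps
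\[
\varphi_m\colon Z(\pi)\to\cK_m(\pi),\qquad \varphi_m(z)=P_{\cK_m(\pi)}r_mz .
\]
They have dense image, and they are $LG$-linear when $\pi=\lambda$. Their kernels $\{z : r_mz\in B_m(\pi)\}$ decrease with $m$. The intersection of the kernels consists of the cocycles that can be approximated by coboundaries in every seminorm $\|r_m(\cdot)\|$, so it is $\overline{B(\pi)}$. Hence Lemma \ref{lem:limit} applies to the induced maps on $\Hred^n(G,\cH_\pi)=Z(\pi)/\overline{B(\pi)}$. Taking $M=LG$ for $\pi=\lambda$, and $M=\C$ for $\pi=\omega\in\hat G$, we obtain
\[
\dim_{LG}\cK_m(\lambda)\nearrow\dim_{LG}\Hred^n(G,L^2G),\qquad
\dim_\C\cK_m(\omega)\nearrow\dim_\C\Hred^n(G,\cH_\omega).
\]

By Lemmas \ref{lem:cocycles} and \ref{lem:dec}(i), each family $\cK_m$ is decomposable. So Lemma \ref{lem:dec}(iii) shows that $\omega\mapsto\dim_\C\Hred^n(G,\cH_\omega)$ is a limit of measurable functions, and that
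\[
\dim_{LG}\cK_m(\lambda)=\int_{\hat G}\dim_\C\cK_m(\omega)\dd\mu(\omega).
\]
Let $m\to\infty$. The left side tends to $\beta^n_{(2)}(G)$ by \eqref{eq:reduced}, and the right side tends to the integral in Theorem \ref{thm:main} by monotone convergence. \qed

\begin{remark}
Postliminality was used only through \eqref{eq:plancherel}. Without it, one still has the central decompositions $(LG,\psi)=\int_X^\oplus(M_x,\psi_x)\dd\nu(x)$ and $\lambda=\int_X^\oplus\lambda_x\dd\nu(x)$, where $\lambda_x(G)\subseteq M_x$ acts on $L^2M_x$; see \cite[\S18.7]{Dix69}. Call a family decomposable when each $T(x)$ is $M_x$-linear and $T(\lambda)=\int_X^\oplus T(x)\dd\nu(x)$. The same proof, with $M_x$ in place of $\C$, gives
\[
\beta^n_{(2)}(G)=\int_X\dim_{M_x}\Hred^n(G,L^2M_x)\dd\nu(x).
\]
\end{remark}

\section*{Examples}

We briefly recall two applications from \cite{PV14}, to which we refer for the computations.

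\subsection*{Semisimple Lie groups}
Let $G$ be a connected semisimple Lie group with finite center. Only finitely many $\omega\in\hat G$ have non-zero cohomology, and that cohomology is finite-dimensional and Hausdorff; see \cite{BGGS26} for a recent account. The integral in Theorem \ref{thm:main} therefore sees only atoms of $\mu$. It becomes the finite sum of the numbers $\mu(\{\omega\})\dim_\C H^n(G,\cH_\omega)$ over the discrete series.

\subsection*{Groups acting on trees}
Let $G$ be a closed, type-preserving group of automorphisms of the $(k,\ell)$-biregular tree, $k,\ell\geq3$, that is two-transitive on the boundary. Give edge stabilizers measure $1$. In \cite{PV14}, Theorem \ref{thm:main} is combined with a result of Nebbia to show that, provided $G$ is postliminal, the unique $\sigma\in\hat G$ with non-zero first cohomology has formal dimension $1-\frac1k-\frac1\ell$. Houdayer and Morando \cite{HM26} have recently shown that every such $G$ is postliminal, so the proviso can be dropped.

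\end{document}
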